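# Instability of Neutron Stars in Aether Scalar-Tensor Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aether Scalar-Tensor theory has static neutron star solutions whose masses and radii agree with observations. We derive their radial pulsation equations and prove that they are all unstable, for all allowed couplings. The growth rate is at least a known multiple of the surface gravity, giving an e-folding time below about 0.25 ms for a typical star. For the action used to construct these stars, we find exact solutions in which arbitrarily small smooth perturbations produce a curvature singularity in logarithmic time. For the same action and an analytic equation of state, a radial aether component or a time-dependent scalar gives no other regular stationary branch. An exact transport law for weak discontinuities shows that the growth survives the cosmological and MOND terms of the theory.

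## I. Introduction

General relativity (GR) with visible matter alone does not account for the dynamics of galaxies or the growth of cosmic structure. One response is to add dark matter. Another is to change the law of gravity at small accelerations, as in modified Newtonian dynamics (MOND) [1]. Aether Scalar-Tensor theory (AeST) [2] is a relativistic theory with a MOND limit that also fits the cosmic microwave background. On Minkowski space its propagating modes are healthy, and one further scalar mode has zero frequency [3].

Reyes and Sakstein [4] constructed static neutron stars in AeST and found mass-radius relations compatible with observations. They asked whether a radial aether component or a time-dependent scalar gives other branches. They later added slow rotation [5], and Skordis and Vokrouhlický classified the static spherical vacuum solutions [6]. To our knowledge, the stability of the stars has not been determined.

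Related theories give reason for concern. An aether with a Maxwell kinetic term behaves like charged dust and can form caustics [7]. Seifert [8] found a linear instability of spherical vacuum backgrounds for such an aether, and for the earlier MOND theory TeVeS. Contaldi, Wiseman and Withers [9] found caustics in TeVeS, analytically for a geodesic aether and numerically near boson stars, and asked whether they are linked to Seifert's instability. Flanagan [10] related the stability of khronometric MOND to the sign of the khronon density. These works do not cover AeST, whose scalar couples directly to the aether's acceleration.

Here we show that the zero-frequency mode of AeST grows exponentially outside every star of Ref. [4]. We compute the rate with the fluid, metric and scalar all dynamical. We also follow the instability into the nonlinear regime and settle the question of other branches for the action used there.

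Section II reduces the theory to spherical symmetry, and Section III gives the equilibrium and pulsation equations. Section IV states the results, which are discussed in Section V. Derivations and proofs are in the appendices. We set $c=1$.

## II. Aether Scalar-Tensor Theory

The fields are the metric, a unit timelike vector $A^\mu$ and a scalar $\phi$. With $b=2-K_B$, the action is [2]

$$
S=\int\frac{d^4x\sqrt{-g}}{16\pi G}\Big[\mathcal R-\frac{K_B}{2}F_{\mu\nu}F^{\mu\nu}+b\,(2J^\mu\nabla_\mu\phi-\mathcal Y)-\mathcal F(\mathcal Y,\mathcal Q)-\lambda(A^2+1)\Big]+S_m[g]. \tag{1}
$$

Here $F=dA$, $J^\mu=A^\nu\nabla_\nu A^\mu$, $\mathcal Q=A^\mu\nabla_\mu\phi$ and $\mathcal Y=(\nabla\phi)^2+\mathcal Q^2$. Far above the MOND acceleration $a_0$, the free function is [3,6]

$$
\mathcal F=b\lambda_s\mathcal Y-2\mathcal K_2(\mathcal Q-\mathcal Q_0)^2 ,\qquad 0<K_B<2,\quad \lambda_s>0,\quad \mathcal K_2\ge0. \tag{2}
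$$

Reference [4] drops the second term, which amounts to setting $\mathcal K_2=0$. The cosmological scale $\mathcal Q_0$ is indeed tiny on stellar scales, but $\mathcal K_2$ is dimensionless and affects time-dependent perturbations. We therefore keep $\mathcal K_2$, and set $\mathcal Q_0=0$ except in Theorem 4. Define

$$
\beta=\frac{b}{1+\lambda_s},\qquad \kappa=K_B+\beta=\frac{2+K_B\lambda_s}{1+\lambda_s}\in(0,2),\qquad G_N=\frac{G}{1-\kappa/2}. \tag{3}
$$

The last of these is the measured Newton constant.

In spherical symmetry, let $r$ be the areal radius and $s$ the outward unit vector orthogonal to $A$. Write $Af$ and $sf$ for the derivatives of $f$ along these vectors, and let $(e^0,e^1)$ be the dual coframe. The aether's acceleration $E$ and radial expansion $K$ are defined by $de^0=-E\,e^0\wedge e^1$ and $de^1=K\,e^0\wedge e^1$. Equivalently,

$$
A\,sf-s\,Af=E\,Af-K\,sf. \tag{4}
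$$

With $\mathcal P=s\phi$, the vector and scalar terms of (1) reduce to

$$
L(E,\mathcal P,\mathcal Q)=K_BE^2+2bE\mathcal P-b\mathcal P^2-\mathcal F(\mathcal P^2,\mathcal Q).
$$

Subscripts on $L$ denote partial derivatives, and $C=r^2L_E$. Appendix A shows that for any $\mathcal F$ the vector and scalar equations are

$$
AC=r^2(\mathcal QL_{\mathcal P}+\mathcal PL_{\mathcal Q}),\qquad \nabla_\mu(L_{\mathcal Q}A^\mu+L_{\mathcal P}s^\mu)=0, \tag{5}
$$

and that these fields have the stress tensor

$$
\begin{aligned}
16\pi G\,\hat T^{00}&=EL_E+\mathcal QL_{\mathcal Q}-L+sC/r^2, & 16\pi G\,\hat T^{01}&=-\mathcal PL_{\mathcal Q},\\
16\pi G\,\hat T^{11}&=L-EL_E-\mathcal PL_{\mathcal P}, & 16\pi G\,\hat T^{\perp}&=L,
\end{aligned} \tag{6}
$$

where $\perp$ labels the tangential pressure.

Put $U=Ar$, $\Gamma=sr$ and $1-2m/r=\Gamma^2-U^2$. With $T$ the total stress tensor, the Einstein equations take the standard form

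$$
\begin{aligned}
AU-E\Gamma&=-m/r^2-4\pi Gr\,T^{11}, &&\text{(7a)}\\
A\Gamma-EU=sU-K\Gamma&=4\pi Gr\,T^{01}, &&\text{(7b)}\\
s\Gamma-KU&=m/r^2-4\pi Gr\,T^{00}, &&\text{(7c)}\\
AK+K^2&=sE+E^2+2m/r^3-4\pi G\,(T^{00}-T^{11}+2T^\perp). &&\text{(7d)}
\end{aligned}
$$

They hold in any radial orthonormal frame, with $E,K,U,\Gamma$ defined for that frame. Where $dr\neq0$, Eq. (7d) follows from the others by the Bianchi identity and the conservation of $T$.

## III. Equilibrium and Pulsation Equations

Write the static metric as $-N^2dt^2+dl^2+r^2d\Omega^2$, with $N\to1$ at infinity. A prime denotes $d/dl$, and $a=N'/N$. The fluid has density $\rho$, pressure $p$ and $w=\rho+p$. It is barotropic, with continuous sound speed $0<c_f\le1$ in the interior. As in Ref. [4], $\Gamma=r'>0$ and the density falls to zero at the surface $r=R$.

The stars of Ref. [4] have a static scalar and an aether aligned with $\partial_t$. We call them *aligned*. Since $\mathcal Q=0$, they are exact solutions for every $\mathcal K_2$.

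The scalar equation and regularity at the center give $L_{\mathcal P}=0$. Hence $\mathcal P=a/(1+\lambda_s)$, $L=\kappa a^2$ and $C=2\kappa r^2a$. Equations (6) and (7) then become

$$
(r^2N')'=4\pi G_N(\rho+3p)\,r^2N,\qquad \Gamma^2+2ra\Gamma+\tfrac12\kappa r^2a^2=1+8\pi Gr^2p,\qquad p'=-wa. \tag{8}
$$

These are the structure equations of Ref. [4] in compact form. They coincide with those of Einstein-aether stars [11] with $c_{14}=\kappa$. The first implies

$$
D\equiv\frac{(r^2a)'}{r^2}=4\pi G_N(\rho+3p)-a^2,\qquad\text{and}\qquad Na=\frac{G_NM}{r^2}\quad(r\ge R), \tag{9}
$$

where $M$ is the mass of the star.

For radial perturbations we keep $r$ as a coordinate and the metric diagonal, with $g_{rr}=e^{2\Lambda}$. An overdot denotes $N^{-1}\partial_t$. The variables are:

- the rapidity $\eta$ of the aether relative to observers at constant $r$;
- $\Pi=\delta L_E/2$, $u=\delta L_{\mathcal P}/2b$ and $\chi=\delta\dot\phi$;
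- the fluid's proper displacement $\xi$, its velocity $v$, and $h=\delta p/w$.

Appendix A gives

$$
\begin{aligned}
\delta\Lambda&=\frac{r}{2\Gamma}\,(\Pi-8\pi Gw\xi), &&\text{(10a)}\\
\dot\Pi&=(2\mathcal K_2\mathcal P^2-\kappa D)\,\eta+2\mathcal K_2\mathcal P\chi, &&\text{(10b)}\\
\dot\eta&=\Big(\frac1\kappa-\frac12\Big)\Pi+\beta\Big(\frac1\kappa+\frac{ar}{2\Gamma}\Big)u+4\pi Gw\Big[\Big(1+\frac{ar}{\Gamma}\Big)\xi-\frac{rh}{\Gamma}\Big], &&\text{(10c)}\\
2\mathcal K_2(\dot\chi+\mathcal P\dot\eta)&=-b\,\frac{(r^2Nu)'}{r^2N}, &&\text{(10d)}\\
K_B\dot u&=\dot\Pi-\kappa(1+\lambda_s)\Big[\frac{(N\chi)'}{N}-\mathcal P\,\delta\dot\Lambda\Big], &&\text{(10e)}\\
\dot\xi=v,\qquad \dot v&=-h'-a\,\delta\Lambda-\frac{\Pi+\beta u}{\kappa}+\dot\eta, &&\text{(10f)}\\
\dot h&=-c_f^2\Big[\delta\dot\Lambda+\frac{(r^2N^2wv)'}{r^2N^2w}\Big]. &&\text{(10g)}
\end{aligned}
$$

There is one constraint. It applies only inside the star and is preserved by (10g):

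$$
h=-c_f^2\Big[\delta\Lambda+\frac{(r^2Nw\xi)'}{r^2Nw}\Big]. \tag{11}
$$

Let $k_1=\kappa(1+\lambda_s)/K_B$ and $k_2=b/2\mathcal K_2$. Equations (10d) and (10e) describe waves of squared speed $k_1k_2$, which agrees with the flat-space value of Ref. [3].

With lengths in units of $R$, we measure a perturbation $\Psi=(\eta,\Pi,u,\chi,\xi,v,h)$ by

$$
\|\Psi\|^2=\int r^2N\Big[\eta^2+\Pi^2+\frac{u^2}{k_1}+\frac{\chi^2}{k_2}+w\Big(\xi^2+v^2+\frac{h^2}{c_f^2}\Big)\Big]dl. \tag{12}
$$

If $\mathcal K_2=0$, then (10d) and regularity force $u=0$, and we omit $u$ and $\chi$.

## IV. Results

We first ask whether there are other equilibria. Take a static spherical metric with the fluid at rest. Allow the aether any radial rapidity $\eta(l)$, and let $\phi=qt+\varphi(l)$. Call the solution *regular* if it is smooth inside the star, including the center, smooth up to the surface from outside, and $C^1$ across the surface.

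**Theorem 1 (no other branch).** *Suppose that $q\mathcal K_2=0$ and that $p(\rho)$ is real analytic for $\rho>0$. Then every regular star has $\eta\equiv0$, and its metric and fluid obey (8).*

For the action of Ref. [4] this covers every $q$. Neither generalization proposed there changes the mass-radius relation.

The remaining results concern aligned stars and do not need analyticity. Define

$$
\sigma(r)=\vartheta\,\frac{G_NM}{r^2},\qquad \vartheta^2=\frac{\lambda_s(2-K_B)}{2(1+\lambda_s)}\left[1+\frac{2\mathcal K_2}{(1+\lambda_s)(2+K_B\lambda_s)}\right]. \tag{13}
$$

The first factor in $\vartheta^2$ equals $1-\kappa/2=G/G_N$.

**Theorem 2 (linear instability).** *For every aligned star and every $\mathcal K_2\ge0$, Eqs. (10) define a strongly continuous group $\mathcal U(t)$ on the perturbations of finite norm that obey (11). The spectrum of its generator contains $[0,\sigma(R)]$, and*

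$$
\|\mathcal U(t)\|\ge e^{\sigma(R)t}\qquad(t\ge0).
$$

*A dense $G_\delta$ set of initial data satisfies $\limsup_{t\to\infty}t^{-1}\ln\|\mathcal U(t)\Psi\|\ge\sigma(R)$. If $\mathcal K_2=0$, then $\eta=f(r)e^{\sigma(r)t}$ gives an exact linear solution for every smooth $f$ of compact support outside the star.*

The growth is not a gauge effect, because $\Gamma\eta$ is the perturbation of the scalar $U=Ar$, which vanishes on the background.

The mechanism is simplest for $\mathcal K_2=0$. By (5), each aether shell conserves the charge $r^2E$. The charge needed to hover outside the star is $r^2a=G_NM/N$, which decreases outward. A shell displaced outward therefore carries too much charge and runs away. In this case the exterior problem reduces to that of a Maxwell-type aether, and the linear mode is the one identified by Seifert [8]. Equation (13) shows that making the scalar dynamical only increases the rate.

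For example, take $M=1.4M_\odot$, $R=12$ km, $K_B=0.1$ and $\lambda_s=100$. Then $\vartheta\ge0.969$ and

$$
\sigma(R)^{-1}\lesssim0.24\ \text{ms}.
$$

Nonlinear effects do not stop the growth.

**Theorem 3 (singularity formation).** *Let $\mathcal K_2=0$. Take any aligned star and radii $R<x_1<x_2$. For every sufficiently small $\varepsilon>0$ there is a smooth solution of the full field equations with the following properties.*

1. *Outside the shell $x_1<r<x_2$, the metric, aether and fluid are those of the unperturbed star. Inside the shell, the initial data differ from the star's by $O(\varepsilon)$ in every $C^k$ norm.*
2. *The Ricci scalar diverges to $-\infty$ in the shell at a time*
$$
T_*\le\frac{N(x_2)}{N(x_1)}\,\frac1{\sigma(x_2)}\,\ln\frac{x_2-x_1}{\varepsilon},
$$
*measured by the static time coordinate of the inner region. No trapped sphere forms before $T_*$.*

The singularity is a caustic of the aether, and the solution linearizes to the mode of Theorem 2. For a Maxwell-type aether, this establishes the link between caustics and Seifert's instability suggested in Ref. [9].

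Finally, we restore $\mathcal Q_0$ and the MOND terms. The aligned star is then only an approximate solution, so we need a statement that does not rely on an exact background.

Let $\Sigma$ be the world tube of one aether shell, lying in vacuum. We say that a solution has a *weak discontinuity* on $\Sigma$ if $r,U,\Gamma,E,\mathcal P,\mathcal Q$ are continuous across $\Sigma$ and smooth up to it on each side. Brackets denote the outer value minus the inner value. Set

$$
z=[K],\qquad y=\frac{[sC]}{2r^2}=8\pi G\,[T^{00}].
$$

Thus $y$ describes a step in the energy density, with no surface layer.

**Theorem 4 (general free function).** *Fix an aligned star, $\mathcal K_2\ge0$, a radius $r_0>R$ and $0<\nu<1/2$. There are constants $d,c_0>0$ with the following property.*

*Let $\mathcal F$ be any smooth function whose first and second derivatives are within $d$ of those of $b\lambda_s\mathcal Y-2\mathcal K_2\mathcal Q^2$, on a fixed neighborhood of the star's values of $(\mathcal Y,\mathcal Q)$ at $r_0$. Let a spherical solution of (1) have a weak discontinuity on $\Sigma$, with $z,y\ge\varepsilon>0$ initially. Then $r,U,E,\mathcal P,\mathcal Q,K,sC$ cannot all stay within $d$ of the star's values at $r_0$, on both sides of $\Sigma$, for a proper time longer than*

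$$
\frac{N(r_0)}{(1-2\nu)\,\sigma(r_0)}\,\ln\frac{c_0}{\varepsilon}.
$$

Initial data with arbitrarily small jumps of this kind exist (Appendix E). Near a neutron star, the $\mathcal Q_0$ and MOND corrections to $\mathcal F$ are controlled by $\mu R\lesssim10^{-18}$ and $a_0/a\sim10^{-22}$, where $\mu^2=2\mathcal K_2\mathcal Q_0^2/b\sim\text{Mpc}^{-2}$.

## V. Discussion and Conclusions

The static neutron stars of AeST are unstable on their own dynamical timescale. For the action with which they were constructed and an analytic equation of state, they are the only regular stationary spherical stars. Arbitrarily small perturbations of them become singular.

Approaching the GR mass-radius relation does not help. That limit is $\kappa\to0$, in which the lower bound $\sqrt{1-\kappa/2}$ on $\vartheta$ tends to one. The mass-radius relations of Ref. [4] and the moments of inertia of Ref. [5] therefore refer to an unstable background. The result also applies to less compact bodies. For the Sun and $\vartheta=1$, Eq. (13) gives an e-folding time of about two weeks.

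The results have three limitations.

- Singularity formation is proved only for $\mathcal K_2=0$. For $\mathcal K_2>0$ we have the linear Theorem 2 and the nonlinear Theorem 4. The latter is an a priori estimate for piecewise smooth solutions and does not assert their existence.
- Stationary solutions with $\mathcal K_2>0$ and nonzero $q$ or $\mathcal Q_0$ are not classified. Theorem 4 applies to those that are close to an aligned star at some exterior radius.
- The instability lies in the aether outside the star. We do not determine the fate of the matter once a caustic has formed.

A natural repair is to add a term proportional to $(\nabla_\mu A^\mu)^2$, as was proposed for TeVeS [9]. This term and its first variation vanish on aligned stars, so it preserves their mass-radius relation. It remains to be seen whether its coefficient can stabilize them while retaining the cosmology of AeST.

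## Appendix A: Derivation of the Field and Pulsation Equations

**Field equations.** The rotation group is compact, so we may vary the reduced action [12]. We have $J=Es$, $F_{\mu\nu}F^{\mu\nu}=-2E^2$ and $\mathcal Y=\mathcal P^2$. The vector and scalar terms therefore give $(4G)^{-1}\int r^2L\,\omega$, with $\omega=e^0\wedge e^1$. The four components of the coframe encode the two-metric and the direction of the unit vector $A$.

Let $\delta e^0=\alpha_0e^0+\beta_0e^1$ and $\delta e^1=\beta_1e^0+\alpha_1e^1$. At fixed $\phi$,

$$
\delta\omega=(\alpha_0+\alpha_1)\omega,\quad \delta\mathcal Q=-\alpha_0\mathcal Q-\beta_1\mathcal P,\quad \delta\mathcal P=-\beta_0\mathcal Q-\alpha_1\mathcal P,\quad \delta(E\omega)=-d\,\delta e^0 .
$$

After one integration by parts, the coefficient of $\omega$ in $\delta(r^2L\omega)$ is

$$
\begin{aligned}
&\alpha_0\big[r^2(L-EL_E-\mathcal QL_{\mathcal Q})-sC\big]+\alpha_1r^2(L-EL_E-\mathcal PL_{\mathcal P})\\
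&\qquad+\beta_0(AC-r^2\mathcal QL_{\mathcal P})-\beta_1r^2\mathcal PL_{\mathcal Q}+2rL\,\delta r .
\end{aligned}
$$

A pure boost, $\beta_0=\beta_1$, leaves the metric fixed and gives the first equation of (5). What remains equals, by the definition of the stress tensor,

$$
16\pi Gr^2\big[-\alpha_0\hat T^{00}+\alpha_1\hat T^{11}+(\beta_1-\beta_0)\hat T^{01}+2\hat T^\perp\delta r/r\big].
$$

This gives (6). Varying $\phi$ gives the second equation of (5).

For the function (2) with $\mathcal Q_0=0$,

$$
L_E=2(K_BE+b\mathcal P),\qquad L_{\mathcal P}=2b\,[E-(1+\lambda_s)\mathcal P],\qquad L_{\mathcal Q}=4\mathcal K_2\mathcal Q. \tag{A1}
$$

On an aligned star, $4\pi G(\hat T^{00}+\hat T^{11}+2\hat T^\perp)=\tfrac\kappa2(a^2+D)$. Adding $2/r$ times (7a) to (7d) gives

$$
a^2+D=4\pi G\,(T^{00}+T^{11}+2T^\perp), \tag{A2}
$$

which yields the first equation of (8). The second is (7a). Adding (7a) and (7c) gives

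$$
\Gamma'=a\Gamma-r\,(4\pi Gw+\kappa D/2). \tag{A3}
$$

**Pulsation equations.** Let $(n,e)$ be the frame of the constant-$r$ observers, and let $\delta a$ be the perturbation of their acceleration. To first order, $A=n+\eta e$ and $s=e+\eta n$. Hence

$$
\delta E=\dot\eta+\delta a,\qquad \mathcal Q=\chi+\mathcal P\eta,\qquad \delta\mathcal P=\delta\phi'-\mathcal P\,\delta\Lambda .
$$

From (A1),

$$
\kappa\,\delta E=\Pi+\beta u,\qquad \kappa(1+\lambda_s)\,\delta\mathcal P=\Pi-K_Bu .
$$

Linearizing (5) gives (10b) and (10d). The time derivative of the last relation gives (10e).

By (6) and (10b), the total energy flux is

$$
16\pi G\,T^{ne}=16\pi Gwv-4\mathcal K_2\mathcal P\mathcal Q+2\kappa D\eta=16\pi Gwv-2\dot\Pi .
$$

In the frame $(n,e)$, Eq. (7b) is therefore the time derivative of (10a). We set the time-independent integration function to zero, which suffices for exhibiting growing solutions.

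Next, $16\pi G\,\delta\hat T^{11}=-2\kappa a\,\delta E$ and $\delta m=r\Gamma^2\delta\Lambda$. Equation (7a) becomes

$$
\delta a=\Big(a+\frac\Gamma r\Big)\delta\Lambda+\frac r\Gamma\Big(4\pi Gwh-\frac\kappa2a\,\delta E\Big).
$$

Substituting this into $\dot\eta=\delta E-\delta a$ gives (10c). Equations (10f) and (10g) are the linearized Euler and continuity equations.

It remains to check (7c), which reads $dm/dr=4\pi Gr^2T^{nn}$. With $X=\Pi-8\pi Gw\xi$, its linearization is

$$
\frac{(r^2\Gamma X)'}{\Gamma}=8\pi Gr^2\delta\rho+r^2a\Pi+(r^2\Pi)'-\kappa r^2D\,\delta\Lambda .
$$

By (A3) and (10a), the left side equals $(r^2X)'+r^2aX-r^2(8\pi Gw+\kappa D)\delta\Lambda$. The equation therefore holds identically outside the star, and reduces to (11) inside.

## Appendix B: Proof of Theorem 1

For a stationary solution,

$$
E=a\cosh\eta+\eta'\sinh\eta,\qquad \mathcal P\cosh\eta-\mathcal Q\sinh\eta=\varphi'.
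$$

Since $q\mathcal K_2=0$, we also have $L_{\mathcal Q}=4\mathcal K_2\varphi'\sinh\eta$.

The scalar equation says that $r^2N(L_{\mathcal Q}\sinh\eta+L_{\mathcal P}\cosh\eta)$ is constant, and regularity at the center makes the constant zero. Thus $L_{\mathcal P}=-L_{\mathcal Q}\tanh\eta$. The vector equation becomes

$$
H\sinh\eta=0,\qquad H\equiv\frac{C'}{r^2}-\frac{4\mathcal K_2\varphi'^2}{\cosh\eta},\qquad C=r^2\Big(2\kappa E-\frac{L_{\mathcal P}}{1+\lambda_s}\Big). \tag{B1}
$$

Near the center, write $a=a_1l+\dots$ and $\eta=\eta_1l+\dots$. Then $H(0)=6\kappa(a_1+\eta_1^2)$. At the center, Eq. (A2) in the static frame gives $3a_1=4\pi G(\rho+3p)+H(0)/4$. Together these imply

$$
3(1-\kappa/2)\,a_1=4\pi G(\rho+3p)+\tfrac32\kappa\eta_1^2>0 .
$$

So $H(0)>0$, and $\eta$ vanishes near the center.

Suppose that the maximal interval $[0,l_1]$ on which $\eta=0$ is finite. By (B1), $H$ vanishes on a sequence of points decreasing to $l_1$. At $l_1$ we have $\eta=\eta'=0$, so $E=a$, $E'=a'$ and $L_{\mathcal P}=L_{\mathcal P}'=0$. The field equations at that point are the aligned ones. Therefore

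$$
H=2\kappa\,[4\pi G_N(\rho+3p)-a^2]-\frac{4\mathcal K_2a^2}{(1+\lambda_s)^2} \tag{B2}
$$

holds on $[0,l_1)$, and also for the limit from the right at $l_1$.

If $l_1$ is at or beyond the surface, (B2) is strictly negative there. This contradicts the existence of the zeros.

If $l_1$ is inside the star, $H$ is smooth and its zeros accumulate at $l_1$, so it vanishes there to infinite order. The aligned solution obeys the analytic system consisting of $r'=\Gamma$, $a'=D-2a\Gamma/r$, $p'=-wa$ and (A3). The right side of (B2) is thus analytic on $(0,l_1]$, and must vanish identically. This contradicts $H(0)>0$.

Hence $\eta\equiv0$. Then $L_{\mathcal P}=L_{\mathcal Q}=0$, so $q$ drops out of (6) and Eq. (8) follows. ∎

## Appendix C: Proof of Theorem 2

**Existence of the evolution.** Eliminate $\delta\Lambda$ and the time derivatives on the right of (10), and solve (10d) for $\dot\chi$. The system becomes $\partial_t\Psi=\mathcal L\Psi$ with $\mathcal L=\mathcal A+\mathcal B$. The operator $\mathcal A$ contains all the radial derivatives:

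$$
\partial_tu=-k_1(N\chi)',\quad \partial_t\chi=-k_2\frac{(r^2Nu)'}{r^2},\qquad \partial_tv=-Nh',\quad \partial_th=-c_f^2\frac{(r^2N^2wv)'}{r^2Nw}.
$$

In the norm (12), each pair has the form $\begin{pmatrix}0&-\mathcal T\\ \mathcal T^*&0\end{pmatrix}$, with $\mathcal T\chi=k_1(N\chi)'$ or $\mathcal Th=Nh'$. We give $\mathcal T$ its maximal domain, on which it is closed and densely defined. This imposes the usual conditions of no flux through the center and $wv\to0$ at the surface. The operator $\mathcal A$ is then skew-adjoint.

The remainder $\mathcal B$ is a matrix multiplication operator, and it is bounded for three reasons:

- The functions $N^{\pm1}$, $\Gamma^{\pm1}$, $a$, $ra$, $D$, $w$ and $c_f$ are bounded.
- Outside the star, $\delta\Lambda$ enters the evolution only multiplied by $\mathcal P=a/(1+\lambda_s)$.
- The fluid variables enter the field equations only multiplied by $w$.

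A skew-adjoint operator generates a unitary group, and a bounded perturbation of it generates a strongly continuous group [13]. The constraint (11), understood weakly, defines a closed invariant subspace.

**Approximate eigenvectors.** Outside the star, $D=-a^2$. Ignoring $u$ and $\chi$ for the moment, (10b) and (10c) give

$$
\partial_t\begin{pmatrix}\eta\\ \Pi\end{pmatrix}=N\mathsf M_0\begin{pmatrix}\eta\\ \Pi\end{pmatrix},\qquad \mathsf M_0=\begin{pmatrix}0&\frac1\kappa-\frac12\\[2pt] \kappa a^2+2\mathcal K_2\mathcal P^2&0\end{pmatrix}. \tag{C1}
$$

The eigenvalues of $\mathsf M_0$ are $\pm\vartheta a$. By (9), those of $N\mathsf M_0$ are $\pm\sigma(r)$. If $\mathcal K_2=0$, Eq. (C1) is exact, and compactly supported exterior solutions leave the fluid unperturbed. This proves the last statement of the theorem.

In general, fix $r_0>R$ at position $l_0$. Let $V$ be an eigenvector of $N\mathsf M_0$ at $l_0$ with eigenvalue $\sigma_0=\sigma(r_0)$. Let $f$ be a smooth bump supported outside the star, within a distance $\Delta$ of $l_0$. Take

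$$
(\eta,\Pi)=Vf\cos kl,
$$

with all other components zero.

The $(\eta,\Pi)$ components of $(\mathcal L-\sigma_0)\Psi$ have norm $O(\Delta)\|\Psi\|$, uniformly in $k$. Its $u$ and $\chi$ components are $g_1f\cos kl$ and $g_2f\cos kl$, where $g_1$ and $g_2$ are smooth and independent of $k$. We cancel these by adding

$$
\chi=\frac{g_1f\sin kl}{k\,k_1N},\qquad u=\frac{g_2f\sin kl}{k\,k_2N}.
$$

At fixed $f$, all the new errors are $O(1/k)$. The constraint holds because everything is supported outside the star.

Letting $k\to\infty$ and then $\Delta\to0$ gives unit vectors $\Psi_n$ with $\|(\mathcal L-\sigma_0)\Psi_n\|\to0$. So $\sigma_0$ lies in the spectrum. The spectrum is closed, and hence contains $[0,\sigma(R)]$.

**Growth.** For each fixed $t\ge0$,

$$
\mathcal U(t)\Psi_n-e^{\sigma_0t}\Psi_n=\int_0^te^{\sigma_0(t-t')}\,\mathcal U(t')(\mathcal L-\sigma_0)\Psi_n\,dt'\to0 .
$$

Thus $\|\mathcal U(t)\|\ge e^{\sigma_0t}$, and we may let $r_0\to R$.

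For any $\sigma'<\sigma(R)$, the family $e^{-\sigma't}\mathcal U(t)$ is unbounded. By the uniform boundedness principle, it is unbounded on each element of a dense $G_\delta$ set of data. Intersecting these sets over a sequence $\sigma'\uparrow\sigma(R)$ completes the proof. ∎

## Appendix D: Proof of Theorem 3

For $\mathcal K_2=0$, Eqs. (5) are solved if $\mathcal P=E/(1+\lambda_s)$ and $Z=r^2E$ is constant along $A$. The stress tensor is then

$$
16\pi G\,\hat T^{00}=\kappa E^2+\frac{2\kappa\,sZ}{r^2},\qquad 16\pi G\,\hat T^{\perp}=-16\pi G\,\hat T^{11}=\kappa E^2,\qquad \hat T^{01}=0 .
$$

This is the stress tensor of charged dust, and we adapt the standard shell-by-shell integration of that system [14].

**The solution.** Label each aether shell by its equilibrium radius $x$. Let $\Gamma_0(x)$, $m_0(x)$ and $Z(x)=x^2a=G_NM/N(x)$ be the static values. Equation (7a) for the star reads

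$$
Z\Gamma_0=m_0-\frac{\kappa Z^2}{4x}. \tag{D1}
$$

Choose a smooth $f\ge0$ supported in $(x_1,x_2)$, with $f(x_0)=1$ at some point $x_0$. Recall that $\vartheta^2=1-\kappa/2$ here. Define $r(\tau,x)$ by

$$
\partial_\tau r=\vartheta\zeta,\qquad \zeta\equiv Z\Big(\frac1x-\frac1r\Big),\qquad r(0,x)=x+\varepsilon f(x). \tag{D2}
$$

The solution is smooth for all $\tau\ge0$ and satisfies $r\ge x$. Put

$$
U=\vartheta\zeta,\qquad \Gamma=\Gamma_0+\zeta,\qquad E=\frac Z{r^2},\qquad m=m_0+\frac\kappa4Z\zeta .
$$

Equation (D1) shows that $\Gamma^2-U^2=1-2m/r$. Since $\Gamma>U\ge0$, no sphere is trapped.

Define the coframe by

$$
e^0=d\tau+j\,dx,\qquad e^1=B\,dx,\qquad B=\frac{\partial_xr-Uj}{\Gamma},\qquad \partial_\tau j=-EB,\quad j(0,x)=0 .
$$

The equation for $j$ is linear, so $j$ and $B$ are smooth for all $\tau\ge0$. Wherever $B>0$, we have $Ar=U$, $sr=\Gamma$ and $de^0=-E\,e^0\wedge e^1$, as required.

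**Verification.** We have $A\Gamma=ZU/r^2=EU$, which is (7b). We also have $AU=\vartheta^2Z\zeta/r^2$, which is (7a) by (D1).

Given (7b) and $\Gamma>0$, Eq. (7c) is equivalent to $sm=4\pi Gr^2T^{00}\Gamma$. Inserting the expression for $m$ reduces this to

$$
\frac d{dx}\Big(m_0+\frac{\kappa Z^2}{4x}\Big)=\frac\kappa2\Big(\Gamma_0+\frac Zx\Big)\frac{dZ}{dx}.
$$

This relation involves only the static functions, and it holds because the star is a solution.

To construct the scalar, define the surfaces orthogonal to $A$ by

$$
\partial_x\tau(T,x)=-j,\qquad \tau(T,x_1)=N(x_1)\,T .
$$

Then $e^0=\mathcal N\,dT$ with $\mathcal N=\partial_T\tau$. At fixed $T$,

$$
\partial_x\ln\mathcal N=EB,\qquad \partial_xr=\Gamma B. \tag{D3}
$$

Setting $\phi=\ln\mathcal N/(1+\lambda_s)$ gives $\mathcal P=E/(1+\lambda_s)$. Equations (5) now hold, and (7d) follows from the Bianchi identity.

For $x\le x_1$ the solution is the static star. For $x\ge x_2$ it is the static exterior with a reparametrized time, and with $\phi$ shifted by a function of $T$. That shift enters no field equation when $\mathcal K_2=0$. The data at $T=0$ depend smoothly on $\varepsilon$, which proves property 1.

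**Breakdown.** Let $[0,T_*)$ be the maximal interval on which the surfaces of constant $T$ extend across $[x_1,x_2]$ with $B>0$. For small $\varepsilon$ we have $B>0$ at $T=0$, so $T_*>0$.

For $T<T_*$, Eq. (D3) shows that $r$ increases from $x_1$ to $x_2$ along each surface. It also gives

$$
0\le\ln\frac{\mathcal N}{N(x_1)}=\int\frac{Z\,dr}{r^2\Gamma}\le\text{const},
$$

because $\Gamma\ge\Gamma_0>0$. Hence $N(x_1)T\le\tau\le\text{const}\cdot T$.

On the shell $x_0$, Eq. (D2) and $r\le x_2$ give

$$
\partial_\tau(r-x_0)=\frac{\vartheta Z(x_0)}{x_0r}\,(r-x_0)\ge\frac{\sigma(x_2)}{N(x_2)}\,(r-x_0).
$$

The displacement $r-x_0$ starts at $\varepsilon$ and cannot exceed $x_2-x_1$. This gives the stated bound on $T_*$.

Since $\tau$ is bounded, the surfaces converge to a limiting surface as $T\to T_*$. If $B$ were positive everywhere on it, the construction would continue past $T_*$. So $B$ vanishes somewhere on it.

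The trace of the Einstein equations gives

$$
\mathcal R=\frac{\kappa}{r^2B}\,\frac{dZ}{dx}.
$$

Because $Z=G_NM/N$, we have $dZ/dx<0$. Therefore $\mathcal R\to-\infty$. ∎

## Appendix E: Proof of Theorem 4

We use the classical method of transporting jumps along a characteristic [15]. Since $A$ is tangent to $\Sigma$, the $A$-derivative of a continuous quantity has no jump. A bar denotes the average of the two sides.

Apply (4) to $\phi$, and expand the scalar equation:

$$
A\mathcal P=s\mathcal Q+E\mathcal Q-K\mathcal P,\qquad AL_{\mathcal Q}+sL_{\mathcal P}+\Big(K+\frac{2U}r\Big)L_{\mathcal Q}+\Big(E+\frac{2\Gamma}r\Big)L_{\mathcal P}=0 .
$$

The jumps of these equations are $[s\mathcal Q]=\mathcal Pz$ and $[sL_{\mathcal P}]=-L_{\mathcal Q}z$. By definition, $[sL_E]=2y$. With $\Theta=L_{\mathcal Q}+\mathcal PL_{\mathcal P\mathcal Q}$, it follows that

$$
K_B[sE]+b[s\mathcal P]=y,\qquad 2b[sE]+L_{\mathcal P\mathcal P}[s\mathcal P]=-\Theta z. \tag{E1}
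$$

For the function (2), the determinant of this system is $-2b\kappa(1+\lambda_s)\ne0$. For small $d$, therefore, (E1) determines $[sE]$ and $[s\mathcal P]$ linearly in terms of $z$ and $y$.

The jump of (7d) is

$$
Az=-2\bar Kz+[sE]-\tfrac12y. \tag{E2}
$$

Applying (4) to $C$ gives $A\,sC+K\,sC=s\,AC+E\,AC$. Insert $AC$ from (5) and take the jump:

$$
Ay=-\Big(\bar K+\frac{2U}r\Big)y+\frac12\Big(\mathcal P^2L_{\mathcal Q\mathcal Q}+\mathcal PL_{\mathcal P}-\mathcal QL_{\mathcal Q}-\frac{\overline{sC}}{r^2}\Big)z+\frac\Theta2[s\mathcal P]. \tag{E3}
$$

No linearization has been made. Equations (E1)–(E3) form an exact system

$$
A\begin{pmatrix}z\\y\end{pmatrix}=\mathsf M\begin{pmatrix}z\\y\end{pmatrix}.
$$

The matrix $\mathsf M$ depends continuously on the quantities listed in the theorem and on the first two derivatives of $\mathcal F$.

At the reference values,

$$
\bar K=U=L_{\mathcal P}=L_{\mathcal Q}=\Theta=0,\qquad L_{\mathcal Q\mathcal Q}=4\mathcal K_2,\qquad \overline{sC}=-2\kappa r^2a^2,\qquad [sE]=y/\kappa .
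$$

There $\mathsf M$ equals the matrix $\mathsf M_0$ of (C1), evaluated at $r_0$.

Rescale $y$ by a positive constant to $\tilde y$, so that both off-diagonal entries of $\mathsf M_0$ become $\vartheta a(r_0)$. Choose $d$ small enough that each entry of $\mathsf M-\mathsf M_0$ is then at most $\nu\vartheta a(r_0)$ in magnitude. The off-diagonal entries of $\mathsf M$ are positive, so $z$ and $\tilde y$ remain positive, and

$$
A(z+\tilde y)\ge(1-2\nu)\,\vartheta a(r_0)\,(z+\tilde y).
$$

While both sides of $\Sigma$ stay within $d$ of the static values, $z+\tilde y$ is bounded by a constant. Initially it is at least $\varepsilon$. Since $\vartheta a(r_0)=\sigma(r_0)/N(r_0)$, the bound on the proper time follows. ∎

To construct suitable initial data, start from any smooth data near the star's on a surface orthogonal to $A$. The functions $U,E,\mathcal P,\mathcal Q$ may be chosen freely there. Equation (7b) then fixes $K$, and (7c) is an ordinary differential equation for $r(l)$.

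Just outside $\Sigma$, add small compactly supported terms to the four functions. These terms should vanish on $\Sigma$ and have slopes $[sU]=\Gamma z$, $[s\mathcal Q]=\mathcal Pz$, with $[sE]$ and $[s\mathcal P]$ given by (E1). Integrating (7c) outward gives data that satisfy the constraints, leave the interior unchanged, and have any prescribed small $z,y>0$.

## References

[1] M. Milgrom, Astrophys. J. **270**, 365 (1983).

[2] C. Skordis and T. Złośnik, Phys. Rev. Lett. **127**, 161302 (2021), arXiv:2007.00082.

[3] C. Skordis and T. Złośnik, *Aether scalar tensor theory: Linear stability on Minkowski space*, arXiv:2109.13287.

[4] C. Reyes and J. Sakstein, Phys. Rev. D **110**, 084019 (2024), arXiv:2406.18225.

[5] C. Reyes and J. Sakstein, *Slowly rotating neutron stars in Aether Scalar-Tensor theory*, arXiv:2505.03527.

[6] C. Skordis and D. M. J. Vokrouhlický, JCAP **03**, 035 (2025), arXiv:2412.15395.

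[7] T. Jacobson and D. Mattingly, Phys. Rev. D **64**, 024028 (2001).

[8] M. D. Seifert, Phys. Rev. D **76**, 064002 (2007), arXiv:gr-qc/0703060.

[9] C. R. Contaldi, T. Wiseman and B. Withers, Phys. Rev. D **78**, 044034 (2008), arXiv:0802.1215.

[10] É. É. Flanagan, *Khronometric theories of modified Newtonian dynamics*, arXiv:2302.14846.

[11] C. Eling and T. Jacobson, Class. Quantum Grav. **23**, 5625 (2006); C. Eling, T. Jacobson and M. C. Miller, Phys. Rev. D **76**, 042003 (2007). See also Y.-H. Hsu, A. Lasenby, W. Barker, A. Durakovic and M. Hobson, arXiv:2411.02550.

[12] R. S. Palais, Commun. Math. Phys. **69**, 19 (1979).

[13] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations* (Springer, 1983), Chs. 1 and 3.

[14] J. D. Bekenstein, Phys. Rev. D **4**, 2185 (1971); A. Ori, Class. Quantum Grav. **7**, 985 (1990); A. Ori, Phys. Rev. D **44**, 2278 (1991).

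[15] R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. II (Interscience, 1962).
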